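\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sR}{{\mathord{\mathscr R}}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Orthogonal projection and the stability of the Data Processing Inequality for quasi-entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Carlen--Vershynina stability bound for the monotonicity of quasi-relative entropies, with smaller constants. One application of the Pythagorean theorem reduces the problem to estimating a scalar integral, and one argument covers all values of the parameter $\beta\in(0,1)$. We also show that the original statement fails for some degenerate states, and we prove a corrected form without any condition on supports.
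\end{abstract}

\section{Introduction}

Umegaki's relative entropy $S(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$ measures how well two quantum states can be told apart, and it cannot grow when fewer observables are available. To be precise, let $\cN\subset\cM\subset M_n(\C)$ be von Neumann algebras containing the identity $\one$. For a density matrix $\rho\in\cM$, its tracial conditional expectation $\rho_\cN$ is the density matrix in $\cN$ such that
\begin{equation}\label{restrict}
\Tr[\rho_\cN X]=\Tr[\rho X]\qquad\text{for all } X\in\cN\ .
\end{equation}
The {\em Data Processing Inequality} (DPI) says that $S(\rho_\cN\|\sigma_\cN)\le S(\rho\|\sigma)$ \cite{L74}. Petz \cite{P86a} extended it to the quasi-entropies
\[
S_f(\rho\|\sigma)=\langle\rho^{1/2},f(\Delta_{\sigma,\rho})\rho^{1/2}\rangle_{HS}\ ,\qquad \Delta_{\sigma,\rho}(X)=\sigma X\rho^{-1}\ ,
\]
where $f$ is operator monotone decreasing and $\langle X,Y\rangle_{HS}=\Tr[X^*Y]$. For $f=-\log$ and invertible states, he showed \cite{P86b} that equality holds exactly when the recovery map $\sR_\rho(X)=\rho^{1/2}\rho_\cN^{-1/2}X\rho_\cN^{-1/2}\rho^{1/2}$ sends $\sigma_\cN$ to $\sigma$.

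The quantitative versions of this fact in \cite{FR15,J18} use modifications of $\sR_\rho$. Carlen and Vershynina obtained bounds for $\sR_\rho$ itself \cite{CV18,CV20}. The main theorem of \cite{CV18}, Theorem~4.2 there, estimates the Hilbert--Schmidt norm
\begin{equation}\label{Rdef}
R_\beta:=\|\sigma_\cN^\beta\rho_\cN^{-\beta}\rho^{1/2}-\sigma^\beta\rho^{\frac12-\beta}\|_2\ ,\qquad 0<\beta<1\ ,
\end{equation}
in terms of the loss
\begin{equation}\label{Ddef}
D_f:=S_f(\rho\|\sigma)-S_f(\rho_\cN\|\sigma_\cN)\ ,
\end{equation}
for every regular $f$. Gao and Wilde \cite{GW21} adapted the argument to the exponents $\frac12+is$, and replaced $\|\Delta_{\sigma,\rho}\|$ in the bound by $(\Tr[\sigma^2\rho^{-1}])^{1/2}$. For the Umegaki entropy, Yang \cite{Y26a} has recently used a Poisson formula on a strip to obtain recovery bounds with square root scaling and spectral prefactors.

Our purpose is to simplify the proof of the theorem of \cite{CV18}. The proofs in \cite{CV18,GW21} construct an isometry that compresses $\Delta_{\sigma,\rho}$ to $\Delta_{\sigma_\cN,\rho_\cN}$, and invoke a lemma on inverses of compressions \cite[Lemma 2.1]{CV20}. This controls the middle part of a vector valued integral. Each of the two tails then needs its own operator estimate. One of these also needs a comparison of the two modular operators: an inequality between their norms in \cite{CV18}, and the DPI for $x^2$ in \cite{GW21}. In \cite{CV18} the ranges $\beta\le1/2$ and $\beta>1/2$ are estimated separately.

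We use an inner product for which the resolvent belonging to $\cN$ is the orthogonal projection of the resolvent belonging to $\cM$. No isometry has to be built, and the Pythagorean theorem replaces the lemma. The main observation is that the resulting inequality controls the two tails as well as the middle. For invertible $\rho$, all that remains is to estimate a scalar function using the mean and variance of a probability measure. The two modular operators are never compared, and the estimate has no cases in $\beta$. The whole argument consists of Section~\ref{sec:dpi} and Section~\ref{sec:proof}.

Several ingredients are borrowed. The use of the integral formulas for $f$ and $x^\beta$, with a cut at two points and the Cauchy--Schwarz inequality in between, comes from \cite{CV18}. The use of a second moment in place of an operator norm comes from \cite{GW21}. The inner product underlies the variational formulas of Pusz and Woronowicz \cite{PW78} and Kosaki \cite{K86}, and the treatment of monotonicity and equality in \cite{LR99,JR10}. Lauritzen and Zwiernik \cite[Appendix A]{LZ26} prove Petz's equality theorem by comparing the maxima of a quadratic functional on a weighted Hilbert space and on a subspace. Yang \cite{Y26b} uses a variational resolvent formula to bound the entropy loss from above. We therefore claim no novelty for the identity in Lemma~\ref{lem:pyth}, which for invertible states is equivalent to the one used in \cite{CV18,GW21}. Our contribution is the short route through it to the full stability bound.

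One point in the original statement needs correction. It is made for all density matrices, with generalized inverses, but its proof uses $\|\Delta_{\sigma_\cN,\rho_\cN}\|\le\|\Delta_{\sigma,\rho}\|$. For degenerate $\rho$ this can fail, and so can the theorem; see Section~\ref{sec:counter}. Corollary~\ref{cor:CV} gives the original bounds, with the original constants, whenever this norm inequality holds, and also whenever $\ker\rho\subset\ker\sigma$. For the remaining pairs it gives them with the larger of the two norms.

\section{Regular operator monotone functions}

By L\"owner's theorem and the integral representation of Pick functions \cite{D74}, an operator monotone decreasing function on $(0,\infty)$ can be written uniquely as
\begin{equation}\label{loewner}
f(x)=c_0-c_1x+\int_{[0,\infty)}\left(\frac1{t+x}-\frac t{t^2+1}\right){\rm d}\mu_f(t)\ ,
\end{equation}
with $c_0\in\R$, $c_1\ge0$, and a positive measure $\mu_f$ that integrates $(1+t^2)^{-1}$. We put $f(0)=\lim_{x\downarrow0}f(x)\in(-\infty,\infty]$. By monotone convergence, \eqref{loewner} then holds at $x=0$ too.

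\begin{definition}[\cite{CV18}]
The function $f$ is {\em regular} if ${\rm d}\mu_f(t)=m_f(t)\dd t$, where $1/m_f$ is essentially bounded on each compact subinterval of $(0,\infty)$.
\end{definition}

\begin{example}\label{ex:m}
For $f=-\log$ one has $m_f=1$. For $0<\alpha<1$, Euler's integral gives
\begin{equation}\label{power}
\frac{\pi}{\sin\alpha\pi}\,x^\alpha=\int_0^\infty t^\alpha\left(\frac1t-\frac1{t+x}\right){\rm d}t\ ,\qquad x\ge0\ ,
\end{equation}
so that $f(x)=-x^\alpha$ is regular with $m_f(t)=\pi^{-1}\sin(\alpha\pi)\,t^\alpha$.
\end{example}

\section{A Pythagorean proof of the DPI for quasi-entropies}\label{sec:dpi}

Powers of a density matrix are taken on its support, so $\rho^0$ is the support projection of $\rho$. By \eqref{restrict}, $\Tr[\rho(\one-\rho_\cN^0)]=0$, and hence $\rho^0\le\rho_\cN^0$. For invertible $\rho$ both projections equal $\one$.

Let $\rho=\sum_r rP_r$ and $\sigma=\sum_s sQ_s$ be the spectral decompositions. For $r>0$ we have $\Delta_{\sigma,\rho}(Q_sP_r)=(s/r)Q_sP_r$. Thus
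\begin{equation}\label{nu}
S_f(\rho\|\sigma)=\int f\dd\nu\ ,\qquad \nu:=\sum_{r>0}\sum_s r\,\Tr[Q_sP_r]\,\delta_{s/r}\ .
\end{equation}
Here $\nu$ is a probability measure on $[0,\|\Delta_{\sigma,\rho}\|]$ with mean $\Tr[\sigma\rho^0]\le1$ and second moment $\Tr[\sigma^2\rho^{-1}]$. (Throughout, norms of modular operators may be taken either on their own algebras or on $M_n(\C)$.)

For $t>0$, write $S_{(t)}$ for the quasi-entropy of $x\mapsto(t+x)^{-1}$, and set
\[
G(t):=S_{(t)}(\rho\|\sigma)-S_{(t)}(\rho_\cN\|\sigma_\cN)\ ,\qquad
W_t:=\sum_{r>0}\sum_s\frac{Q_sP_r}{t+s/r}\in\cM\ .
\]
Directly from the definition,
\begin{equation}\label{sylv}
\sigma W_t+tW_t\rho=\rho\qquad\text{and}\qquad\Tr[W_t^*\rho]=S_{(t)}(\rho\|\sigma)\ .
\end{equation}
Let $\nu_\cN$ and $V_t\in\cN$ be the measure and the matrix built in the same way from $\rho_\cN$ and $\sigma_\cN$.

\begin{lemma}\label{lem:pyth}
For all density matrices $\rho,\sigma\in\cM$ and all $t>0$,
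\[
G(t)=\|\sigma^{1/2}(W_t-V_t)\|_2^2+t\,\|(W_t-V_t)\rho^{1/2}\|_2^2\ .
\]
\end{lemma}

\begin{proof}
Give $\cM$ the positive semidefinite inner product
\[
\langle X,Y\rangle_t:=\Tr[X^*(\sigma Y+tY\rho)]=\Tr[\sigma YX^*]+t\,\Tr[\rho X^*Y]\ .
\]
By \eqref{restrict}, its values on $\cN$ do not change if $\rho,\sigma$ are replaced by $\rho_\cN,\sigma_\cN$. So \eqref{sylv}, applied to both pairs of states, gives
\[
\langle X,W_t\rangle_t=\Tr[X^*\rho]=\Tr[X^*\rho_\cN]=\langle X,V_t\rangle_t\qquad\text{for all }X\in\cN\ .
\]
In particular $W_t-V_t$ is orthogonal to $V_t$, and therefore
\[
\langle W_t-V_t,W_t-V_t\rangle_t=\langle W_t,W_t\rangle_t-\langle V_t,V_t\rangle_t=\Tr[W_t^*\rho]-\Tr[V_t^*\rho_\cN]=G(t)\ .\qedhere
\]
\end{proof}

Now let $f$ be regular. Whenever we write $D_f$ we assume $S_f(\rho_\cN\|\sigma_\cN)<\infty$, since otherwise \eqref{Ddef} reads $\infty-\infty$. Integrating \eqref{loewner} against $\nu$ and $\nu_\cN$ and subtracting yields the DPI in the form
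\begin{equation}\label{dpi}
D_f=c_1\Tr[\sigma(\rho_\cN^0-\rho^0)]+\int_0^\infty G(t)m_f(t)\dd t\ \ge\ \int_0^\infty G(t)m_f(t)\dd t\ \ge\ 0\ .
\end{equation}

\section{Stability for regular quasi-entropies}

Define
\begin{equation}\label{Mdef}
M:=\begin{cases}(\Tr[\sigma^2\rho^{-1}]-1)^{1/2}&\text{if }\ker\rho\subset\ker\sigma\ ,\\[2pt]
\|\Delta_{\sigma,\rho}\|+\|\Delta_{\sigma_\cN,\rho_\cN}\|&\text{otherwise}\ .\end{cases}
\end{equation}
The first case includes every invertible $\rho$. In that case $\nu$ has mean $1$ and variance $M^2$, so that $M\le\|\Delta_{\sigma,\rho}\|$.

\begin{theorem}\label{thm:main}
Let $f$ be a regular operator monotone decreasing function, and let $\rho,\sigma\in\cM$ be density matrices. For all $\beta\in(0,1)$ and $a,b>0$,
\begin{equation}\label{main}
\frac{\pi}{\sin\beta\pi}\,R_\beta\ \le\ \frac{a^\beta}{\beta}+\frac{M\,b^{\beta-1}}{1-\beta}+\left(D_f\int_a^b\frac{t^{2\beta-1}}{m_f(t)}\dd t\right)^{1/2},
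\end{equation}
where the last term is omitted if $a\ge b$.
\end{theorem}

We prove this in Section~\ref{sec:proof}. The theorem of Carlen and Vershynina results from a particular choice of $a$ and $b$.

\begin{corollary}[{cf.\ \cite[Theorem 4.2]{CV18}}]\label{cor:CV}
Let $f,\rho,\sigma,\beta$ be as above and let $T>0$. Put
\[
(a,b)=\begin{cases}(T^{-1},\,T^{\beta/(1-\beta)})&\text{if }\beta\le1/2\ ,\\ (T^{-(1-\beta)/\beta},\,T)&\text{if }\beta\ge1/2\ ,\end{cases}
\]
and let $C^f_{T,\beta}>0$ satisfy ${\rm d}t\le C^f_{T,\beta}\dd\mu_f(t)$ on $[a,b]$. Let $L=\|\Delta_{\sigma,\rho}\|$ if $\ker\rho\subset\ker\sigma$, and $L=\max\{\|\Delta_{\sigma,\rho}\|,\|\Delta_{\sigma_\cN,\rho_\cN}\|\}$ otherwise. Then:

\smallskip
\noindent{\it (1)} for $\beta\le1/2$,
\begin{equation}\label{cv1}
\frac{\pi}{\sin\beta\pi}\,R_\beta\le2\left(\frac1\beta+\frac L{1-\beta}\right)\frac1{T^\beta}+T^{\frac{1-2\beta+2\beta^2}{2(1-\beta)}}\bigl(C^f_{T,\beta}\,D_f\bigr)^{1/2}\ ;
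\end{equation}

\noindent{\it (2)} for $\beta\ge1/2$,
\begin{equation}\label{cv2}
\frac{\pi}{\sin\beta\pi}\,R_\beta\le2\left(\frac1\beta+\frac L{1-\beta}\right)\frac1{T^{1-\beta}}+T^{\beta}\bigl(C^f_{T,\beta}\,D_f\bigr)^{1/2}\ .
\end{equation}
\end{corollary}

\begin{proof}
In \eqref{main} we have $a^\beta=b^{\beta-1}=T^{-\min\{\beta,1-\beta\}}$ and $M\le2L$. If $T\le1$, then $a\ge b$ and there is no third term. If $T>1$, the integral is at most $C^f_{T,\beta}$ times $b\max\{a^{2\beta-1},b^{2\beta-1}\}$. This factor equals $T^{(1-2\beta+2\beta^2)/(1-\beta)}$ for $\beta\le1/2$, and $T^{2\beta}$ for $\beta\ge1/2$.
\end{proof}

As in \cite{CV20}, a bound on $R_{1/2}$ is a bound on the recovery error. Suppose that $\ker\rho\subset\ker\sigma$, and let $X=\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}$ and $Y=\sigma^{1/2}$. Then $\|X\|_2,\|Y\|_2\le1$, and H\"older's inequality gives
\[
\|\sR_\rho(\sigma_\cN)-\sigma\|_1=\|X^*(X-Y)+(X-Y)^*Y\|_1\le2R_{1/2}\ .
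\]

\section{Examples}

In the first two examples we let $a\downarrow0$ in \eqref{main} and then choose $b$. If $M=0$ or $D_f=0$, let $b\to0$ or $b\to\infty$ instead.

\subsection{The logarithm}

For $f=-\log$, the right side of \eqref{main} becomes $Mb^{\beta-1}/(1-\beta)+b^\beta(D_f/(2\beta))^{1/2}$. The choice $b=M(2/(\beta D_f))^{1/2}$ gives, for every $\beta\in(0,1)$,
\[
R_\beta\le\frac{\sin\beta\pi}{\pi\beta(1-\beta)}\,M^\beta\left(\frac{\beta D_f}2\right)^{\frac{1-\beta}2}.
\]
For $\beta<1/2$, the exponent $(1-\beta)/2$ improves on the exponent $\beta(1-\beta)$ of \cite[Corollary 5.1]{CV18}.

\subsection{Powers}

Let $f(x)=-x^\alpha$ with $0<\alpha<1$, and put $K=\pi/((1-\alpha)\sin\alpha\pi)$. At $\beta=1/2$ we get $\pi R_{1/2}\le2Mb^{-1/2}+(KD_f\,b^{1-\alpha})^{1/2}$. Choosing $b$ to make the two terms equal gives
\[
\left(\frac\pi4R_{1/2}\right)^{4-2\alpha}\le\frac K4\,M^{2-2\alpha}D_f\ .
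\]
The corresponding exponent in \cite[Corollary 5.2]{CV18} is $4+2\alpha$.

\subsection{A degenerate state}\label{sec:counter}

We show that Corollary~\ref{cor:CV} becomes false if one takes $L=\|\Delta_{\sigma,\rho}\|$ for all pairs of states, as is done in \cite{CV18}. Let $\cM=M_2(\C)$, let $\cN$ be the diagonal matrices, and let $f=-\log$, so that $C^f_{T,\beta}=1$. For $0<\varepsilon<1/2$ take
\[
\sigma=\tfrac12\one\ ,\qquad\rho=|\psi\rangle\langle\psi|\ ,\qquad\psi=(\sqrt{1-\varepsilon},\sqrt\varepsilon)\ .
\]
Then $\sigma_\cN=\sigma$ and $\rho_\cN={\rm diag}(1-\varepsilon,\varepsilon)$. Hence $\|\Delta_{\sigma,\rho}\|=1/2$, whereas $\|\Delta_{\sigma_\cN,\rho_\cN}\|=1/(2\varepsilon)$. Moreover,
\begin{align*}
D_f&=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)\ ,\\
R_\beta&=2^{-\beta}\|(\rho_\cN^{-\beta}-\one)\psi\|\ \ge\ 2^{-\beta}(\varepsilon^{\frac12-\beta}-\varepsilon^{\frac12})\ .
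\end{align*}
Let $\varepsilon\to0$ and then $T\to\infty$. With $L=1/2$ the right side of \eqref{cv2} tends to zero, but for $\beta\ge1/2$ the left side does not. (Reading $\rho^0$ as $\one$ at $\beta=1/2$ only increases the left side.)

For $\beta<1/2$, take $T=D_f^{-(1-\beta)}$. The right side of \eqref{cv1} is then $O(D_f^{\beta(1-\beta)})$, so \eqref{cv1} fails with $L=1/2$ as soon as $\beta(1-\beta)>\frac12-\beta$. Thus the unrestricted statement is false for every $\beta>1-1/\sqrt2$. For smaller $\beta$ we do not decide whether the correction to $L$ is necessary.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $u(t):=t\,\|(W_t-V_t)\rho^{1/2}\|_2$. By Lemma~\ref{lem:pyth},
\begin{equation}\label{key}
u(t)^2\le t\,G(t)\qquad\text{for all }t>0\ .
\end{equation}

Take $\alpha=\beta$ and $x=s/r$ in \eqref{power}, multiply by $Q_sP_r$, and sum. This gives
\[
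\frac{\pi}{\sin\beta\pi}\,\sigma^\beta\rho^{-\beta}=\int_0^\infty t^\beta\,(t^{-1}\rho^0-W_t)\dd t\ .
\]
Subtract this from the same formula for $\rho_\cN,\sigma_\cN$, and multiply on the right by $\rho^{1/2}$. The terms with $t^{-1}$ cancel because $\rho^0\le\rho_\cN^0$, and so
\begin{equation}\label{reduce}
\frac{\pi}{\sin\beta\pi}\,R_\beta\le\int_0^\infty t^{\beta-1}u(t)\dd t\ .
\end{equation}

We claim that
\begin{equation}\label{three}
u(t)\le1\ ,\qquad u(t)\le\frac Mt\ ,\qquad\int_0^\infty\frac{u(t)^2}{t}\,m_f(t)\dd t\le D_f\ .
\end{equation}
In \eqref{reduce}, use the first bound on $(0,a]$ and the second on $[b,\infty)$. On $(a,b)$, if it is not empty, use the third with the Cauchy--Schwarz inequality. The three contributions are the three terms of \eqref{main}.

The first bound in \eqref{three} follows from \eqref{key} and $G(t)\le S_{(t)}(\rho\|\sigma)\le1/t$. The third follows from \eqref{key} and \eqref{dpi}. For the second, suppose that $\ker\rho\subset\ker\sigma$, and compare $(t+x)^{-1}$ with its tangent at $x=1$:
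\[
0\ \le\ \frac1{t+x}-\frac1{t+1}-\frac{1-x}{(t+1)^2}\ =\ \frac{(1-x)^2}{(t+1)^2(t+x)}\ \le\ \frac{(1-x)^2}{t^3}\ ,\qquad x\ge0\ .
\]
The measure $\nu_\cN$ has mean at most $1$, while $\nu$ has mean $1$ and variance $M^2$. Integration therefore gives
\[
S_{(t)}(\rho_\cN\|\sigma_\cN)\ge\frac1{t+1}\qquad\text{and}\qquad S_{(t)}(\rho\|\sigma)\le\frac1{t+1}+\frac{M^2}{t^3}\ .
\]
Hence $G(t)\le M^2/t^3$, and \eqref{key} yields $u(t)\le M/t$. This proves the theorem when $\ker\rho\subset\ker\sigma$, and in particular for invertible $\rho$.

For the other degenerate pairs only the second bound is missing, and we obtain it from the triangle inequality, as in \cite{CV18}. By \eqref{restrict}, $\|X\rho^{1/2}\|_2=\|X\rho_\cN^{1/2}\|_2$ for $X\in\cN$. Also $(\one-tW_t)\rho^{1/2}=\Delta_{\sigma,\rho}(t+\Delta_{\sigma,\rho})^{-1}\rho^{1/2}$, and likewise for $V_t$. Thus
\[
u(t)\le\|(\one-tW_t)\rho^{1/2}\|_2+\|(\one-tV_t)\rho_\cN^{1/2}\|_2\le\frac{\|\Delta_{\sigma,\rho}\|+\|\Delta_{\sigma_\cN,\rho_\cN}\|}{t}=\frac Mt\ .\qedhere
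\]
\end{proof}

\end{document}
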